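# The crossing spectrum of a knot: monotonicity, additivity and order of magnitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n(K)$ be the $n$-crossing number of a knot $K$. We disprove the monotonicity conjecture $c_{n+1}\le c_n$: for every even $n\ge4$ it fails for all torus knots with both parameters large. For every odd $n\ge7$ we show that $c_n(K_1\#K_2)$ can fall short of $c_n(K_1)+c_n(K_2)$ by a fixed proportion, with both terms arbitrarily large. The largest defect previously known was $1$. Finally, we prove $c_n(K)\le C\lceil c_2(K)/n\rceil$ for all $K$ and $n$. This determines the whole crossing spectrum of every alternating knot up to an absolute constant factor.

## 1. Introduction

An *$n$-crossing* is a point of a knot projection through which $n$ strands pass straight, at distinct heights. Adams [1] defined $c_n(K)$ as the least number of crossings in a diagram of $K$ that has only $n$-crossings. Thus $c(K)=c_2(K)$ is the usual crossing number. The sequence $c_2(K),c_3(K),\dots$ is the *crossing spectrum* of $K$. We consider nontrivial knots throughout.

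### Previous results

Adams, Capovilla-Searle, Freeman, Irvine, Petti, Vitek, Weber and Zhang [3] studied three problems about the spectrum.

**Monotonicity.** Adams [2] asked whether $c_{n+1}(K)\le c_n(K)$ always holds. This is called the monotonicity conjecture in [3], and it is restated as open in [11]. It is known that $c_{n+2}\le c_n$ and $c_3<c_2$ [1], that $c_4<c_2$ [2], and that $c_{2n}\le c_n$ [3]. Further strict inequalities appear in [5, 12].

**Additivity.** For each $n\ge4$, [3] gives knots with $c_n(K_1\#K_2)=c_n(K_1)+c_n(K_2)-1$, and notes that no larger defect is known.

**Size.** The main theorem of [3] is $\operatorname{span}\langle K\rangle\le(\lfloor n^2/2\rfloor+4n-8)\,c_n(K)$ for $n\ge3$. For alternating knots, Ito [13] improved the resulting bound, using the arc index, to

$$c(K)\le(2n-4)\,c_n(K)\qquad(n\ge3).\tag{1}$$

For odd multiplicities, Guha [11], extending Jabłonowski [14], proved that the Seifert genus of every knot satisfies

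$$2g(K)\le k^2\,c_{2k+1}(K)\qquad(k\ge1).\tag{2}$$

For fixed $n$, the general upper bounds known to us save only an additive constant on $c(K)$. At the other extreme, $c_n(K)=1$ for $n\ge2c(K)-2$ [4, 9].

### New results

Write $T(p,q)$ for the positive torus knot.

**Theorem A.** *Let $n\ge4$ be even.*

*(a) If $j\ge1$ is coprime to $n+1$, then $K=T(n+1,\,j(n-1))$ satisfies*
$$c_n(K)=2j,\qquad c_{n+1}(K)\ge4j-\frac{4(j+1)}n .$$

*(b) There is $p_0(n)$ such that every torus knot $K=T(p,q)$ with $p,q\ge p_0(n)$ satisfies $c_{n+1}(K)>1.03\,c_n(K)$.*

For example, $T(5,6)$ has $c_4=4$ and $c_5\ge5$, and $T(5,7)$ has $c_6=2$ and $c_7\ge3$. By (b), the spectrum of a large torus knot oscillates,
$$c_4<c_5>c_6<c_7>c_8<\cdots,$$
for as many terms as one likes. The conjecture does hold up to a constant factor.

**Proposition 1.** *For every knot and all $m>n\ge2$, we have $c_m\le6c_n$. If $m\ge2n-1$, then $c_m\le c_n$.*

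The constant $6$ cannot be lowered below $2$, since $T(9,11)$ has $c_{10}=2$ and $c_{11}\ge4$.

**Theorem B.** *For every odd $n\ge7$ there are knots $K_1,K_2$, with $c_n(K_1)$ and $c_n(K_2)$ arbitrarily large, such that*
$$c_n(K_1\#K_2)\le0.997\,\bigl(c_n(K_1)+c_n(K_2)\bigr).$$

**Theorem C.** *There is an absolute constant $C$ such that $c_n(K)\le C\lceil c(K)/n\rceil$ for every knot $K$ and every $n\ge2$. Hence, by (1), every alternating knot satisfies*
$$\tfrac12\left\lceil \frac{c(K)}n\right\rceil\le c_n(K)\le C\left\lceil \frac{c(K)}n\right\rceil\qquad\text{for all }n\ge2 .$$

The lower bounds on $c_{n+1}$ in Theorem A come from (2); the new point is that diagrams of even multiplicity beat them. We do not settle whether $c_{n+1}\le c_n$ for odd $n$. Theorem B also leaves open even $n$ and $n=3,5$.

## 2. Diagrams with mixed multiplicities

Diagrams lie on $S^2$ and may have crossings of different multiplicities. We regard them as plane graphs. A diagram is *ordinary* if all its crossings are double. The *writhe* is the sum of the signs of all pairs of strands at all crossings.

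A tangle diagram in a disc is *layered* if it consists of arcs without self-crossings, and one linear order of the arcs gives the heights at every crossing. The arcs can then be placed in distinct horizontal planes. This gives the following principle.

**(L)** *The arcs of a layered tangle may be redrawn as any embedded arcs with the same endpoints and the same height order.* This preserves the tangle. It also preserves the writhe, because the algebraic intersection number of two arcs in a disc depends only on their endpoints.

A crossing of an oriented diagram is *balanced* if its ends point alternately in and out. Its multiplicity is then odd. Conversely, if all multiplicities in a knot diagram are odd, then every crossing is balanced [5, 11]. Indeed, orienting each edge with a black checkerboard face on its left is then consistent along the knot.

**Lemma 2.** *Let $K$ have an oriented diagram with $N$ crossings. Then $c_n(K)\le N$ in each of the following cases.*

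*(a) Every multiplicity is at most $n$ and has the parity of $n$.*

*(b) $n$ is odd, and every crossing is either balanced of multiplicity at most $n$, or has multiplicity at most $(n+1)/2$.*

*(c) Every multiplicity is at most $\lceil n/2\rceil$.*

*Proof.* We use a device from [1, 3]. Suppose we add closed curves to the projection so that all intersections occur at the old crossings, and all strands pass straight through them. Then $K$ has a diagram with the enlarged multiplicities. To see this, choose a new curve that shares a face with the knot. Lift it to an unknot above the knot, and join the two by a band across that face. This is a connected sum with an unknot. Repeat until all the curves are used.

(a) A small figure-eight curve, with its lobes in opposite corners of a crossing, raises that multiplicity by $2$.

(b) Call a corner *bad* if its two sides both point in or both point out. The corner opposite a bad corner is bad. Along the boundary of a face, the edge direction changes exactly at the bad corners, so each face has an even number of them. Join them in pairs by disjoint arcs in the face, and continue these arcs straight through the crossings.

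An $r$-crossing with $d$ pairs of bad corners becomes an $(r+d)$-crossing. Going halfway around a crossing exchanges in and out, so $r-d$ is odd. Hence $r+d$ is odd and at most $2r-1$. At a balanced crossing, $d=0$. Now apply (a).

(c) For odd $n$, use (b). For even $n$, follow [3, Lemma 5.1] and add a parallel copy of the projection that changes sides at each passage through a crossing. If it returns on the wrong side, close it across an edge, and form the connected sum by smoothing this one new double crossing. All multiplicities are now doubled. Apply (a). ∎

*Proof of Proposition 1.* The second statement is Lemma 2(c).

For the first, divide the strands of each $n$-crossing into four consecutive groups of sizes as equal as possible. Draw the groups as four bands meeting pairwise once. At each of the six meetings, pass all strands of both bands through one point. The order within each band is reversed three times, so the endpoints are joined as before, and (L) applies. Each new multiplicity is at most $\lfloor n/2\rfloor+1\le\lceil m/2\rceil$. Apply Lemma 2(c). ∎

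## 3. Failure of monotonicity

*Proof of Theorem A(a).* In the braid group on $n+1$ strands, let $\delta=\sigma_1\cdots\sigma_n$, and let $\Delta$ be the half twist. Let $A$ and $B$ be the half twists on the first $n$ and the last $n$ strands. We have $\Delta=\delta A=B\delta$ and $\Delta^2=\delta^{n+1}$. Therefore
$$AB=\delta^{-1}\Delta^2\delta^{-1}=\delta^{n-1}.$$
So $K$ is the closure of $(AB)^j$. Each of $A$ and $B$ is a single $n$-crossing, which gives $c_n(K)\le2j$.

Resolving each $n$-crossing into $\binom n2$ double crossings gives
$$\binom n2c_n(K)\ge c(K)\ge 2g(K)=n\bigl(j(n-1)-1\bigr).$$
Thus $c_n(K)\ge2j-2/(n-1)$, and so $c_n(K)=2j$. The bound on $c_{n+1}$ is (2) with $k=n/2$. ∎

*Proof of Theorem A(b).* Assume $p<q$. Implied constants here depend only on $n$. We construct a diagram with multiplicities $2$ and $n$, and then apply Lemma 2(a).

*Bands.* Suppose that flat bands of parallel strands, at different heights and of total width $n$, cross each other at one place. Inserting a half twist of either sign in each band turns this meeting into one $n$-crossing, by (L).

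If a band runs through several such meetings, use alternating signs. Half twists slide along the band, so they cancel in pairs. A leftover half twist can be cancelled with $O(1)$ double crossings.

*Grids.* In particular, a block in which $n$ parallel strands pass over $n$ parallel strands can be redrawn with four $n$-crossings. Use two bands of width $n/2$ in each direction.

A *patch* is a triangular or rectangular part of a square grid, with sides $O(p)$, in which one family of strands passes over the other. Tiling by $n\times n$ blocks replaces a patch with $X$ crossings by

$$4X/n^2+O(p)\tag{3}$$

crossings. A half twist on at most $p$ strands is a triangular patch, as one sees by drawing its strands L-shaped.

*A cheaper half twist.* Write $n=a_1+a_2+a_3$ with the $a_i$ as equal as possible. Then
$$e:=a_1a_2+a_2a_3+a_3a_1=\lfloor n^2/3\rfloor\ge5n^2/16.$$
Put $L=\lfloor p/n\rfloor$. Apart from $O(p)$ double crossings, the half twist on $p$ strands is a half twist on $nL$ strands. Divide these into three cables of $a_iL$ consecutive strands. The half twist consists of a half twist within each cable, followed by three flat cables crossing pairwise at different heights.

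Draw the $i$th flat cable as $L$ bands of width $a_i$. The three families of bands follow the lines
$$x=l,\qquad y=l,\qquad x+y=l\qquad(1\le l\le L).$$
Three bands meet at each of $\binom L2$ points. Each such meeting accounts for $e$ double crossings, and we replace it by one $n$-crossing. The leftover twists cost $O(p)$ in total.

All but $O(p)$ of the other crossings lie in six triangular patches, one for each cable and one for each pair of cables. By (3), the half twist costs at most
$$\frac{L^2}2+\frac4{n^2}\Bigl(\frac{p^2}2-\frac{eL^2}2\Bigr)+O(p)\le\frac{15}{16}\cdot\frac{2p^2}{n^2}+O(p).$$

*The torus knot.* Write $q=ap+r$ with $0<r<p$, so that $ap\ge q/2$. The standard braid for $T(p,q)$ consists of $2a$ half twists on $p$ strands, a full twist on $r$ strands, and an $r\times(p-r)$ block. Using (3) for the last two parts gives
$$c_n(T(p,q))\le\frac4{n^2}\Bigl(\frac{15}{16}ap^2+rp\Bigr)+O(q)\le\frac{31}{32}\cdot\frac{4pq}{n^2}+O(q).$$
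By (2), $c_{n+1}(T(p,q))\ge4(p-1)(q-1)/n^2$. Since $32/31>1.03$, the result follows for large $p$. ∎

## 4. Failure of additivity

The idea is to build a diagram for which (2) is nearly sharp, and whose highest $b$ strands at certain crossings form a separate knot. Erasing those strands lowers our bound for $2g$ by only $\binom b2$ per crossing. Drawing the erased knot on its own costs more than this saves.

### Two lower bounds

Let $\overline{tb}$ denote the maximal Thurston–Bennequin number. The next lemma uses a spanning tree in the manner of the arc index bounds of [6, 13].

**Lemma 3.** *If $K$ has an $n$-crossing diagram with $N$ crossings and writhe $w$, then*
$$\overline{tb}(K)\ge w-(n-1)N-1.$$
*If $n=2k+1$, then also $|w|\le k^2N$.*

*Proof.* Let $U$ be a disc neighbourhood of a spanning tree of the diagram. It contains $u=(n-1)N+1$ arcs, each without self-crossings. This tangle is layered. Indeed, if we attach the crossings one at a time along the tree, each new crossing shares exactly one arc with the previous tangle, so the two height orders have a common extension. Outside $U$ there are $u$ disjoint arcs.

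Make $U$ the left half-plane. By (L), redraw each arc in $U$ in the shape $\sqsubset$, with higher arcs having their vertical segments nearer to $\partial U$. Draw the outside arcs disjointly in the shape $\sqsupset$. The writhe is still $w$, and vertical segments always pass over horizontal ones.

Rotating counterclockwise by $45^\circ$ gives a Legendrian front with one cusp on each of the $2u$ arcs. Its Thurston–Bennequin number is $w-u$.

Now let $n=2k+1$. At a balanced crossing, each strand has algebraic intersection number zero with the union of the others. So the signs between the $j$th strand from the top and the strands below it have a sum of absolute value at most $\min(j-1,n-j)$. These bounds add up to $k^2$. ∎

For coprime $2\le b<q$, Etnyre and Honda [8] show that $\overline{tb}(T(b,q))=bq-b-q$, and that the mirror image has $\overline{tb}=-bq$. Apply Lemma 3 to the mirror image, and then add the inequalities for the knot and its mirror image. For $n=2k+1$ this gives

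$$c_n(T(b,q))\ge\frac{bq-1}{k^2+2k},\qquad c_n(T(b,q))\ge\frac{b+q-2}{4k}.\tag{4}$$

We also need a standard form of Bennequin's inequality.

**Lemma 4.** *Let $K$ have an oriented ordinary diagram of writhe $w$ in the $(x,z)$-plane. Suppose that*

*(i) all vertical tangent vectors point up and occur away from crossings, and*

*(ii) whenever a rightward strand crosses a leftward strand, the rightward strand is over.*

*Then $2g(K)-1\ge w$.*

*Proof.* View space from $y=-\infty$. We lift the diagram so that $z'-yx'>0$. This holds for very negative $y$ where $x'>0$, for very positive $y$ where $x'<0$, and, by (i), for all $y$ where $x'=0$.

By (ii), we can choose such values at the crossings in the required height order. The condition on $y$ is open and convex, so these choices extend along the curve. We obtain a knot transverse to $\ker(dz-y\,dx)$. Its self-linking number, computed with $\partial_y$, is $w$. Bennequin's inequality [7] says that this is at most $2g(K)-1$. ∎

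### The construction

Fix $n=2k+1$ and $2\le b\le k$, and put $d=2(k-b)$. We define a tangle $G$ with $4b+1$ ends on the left and $4b+1$ on the right. Positions are numbered from the bottom of the page. Strands in odd positions point left, and strands in even positions point right. From left to right, $G$ is built in four steps.

1. Create $d$ strands at the bottom, using arcs $\subset$ that join positions $(1,2),\dots,(d-1,d)$. There are now $n+2b$ strands.
2. Pass the strands in positions $1,\dots,n$ through one $n$-crossing.
3. Pass the strands in positions $2b+1,\dots,n+2b$ through one $n$-crossing.
4. End the top $d$ strands, using arcs $\supset$ that join positions $(4b+2,4b+3),\dots,(n+2b-1,n+2b)$.

At both crossings, rightward strands pass over leftward strands. Of two strands with the same direction, the one in the higher position to the left of the crossing passes over. Both crossings are balanced. After a small perturbation, $G$ satisfies (i) and (ii) of Lemma 4. It has three further properties.

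*Every component runs from one side to the other.* A strand in position $i\le d+1$ after step 1 is in position $i+4b$ after step 3. So the arcs of steps 1 and 4 join these $d+1$ strands into a single zigzag, with one end on each side. No other strand turns back.

*Each crossing has writhe $k^2$.* Pairs of strands with the same direction are positive, and contribute $\binom k2+\binom{k+1}2=k^2$. Pairs with opposite directions cancel, because the sequence of directions is a palindrome.

*There are $b$ strands lying above all the others.* Call the strands with left ends in positions $2b+2,2b+4,\dots,4b$ *special*. After step 1 they occupy positions $n+1,n+3,\dots,n+2b-1$. So they miss the first crossing, and they are the $b$ highest strands of the second. They end in their original set of positions, and form a positive half twist.

At the second crossing, each special strand has intersection number zero with the union of all other strands. Summing over the special strands shows that the signs between special and nonspecial strands add to zero. Erasing the special strands therefore leaves writhe $2k^2-\binom b2$.

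*Proof of Theorem B.* Concatenate $N$ copies of $G$, with $N$ even. Below, $O(1)$ is independent of $N$.

Join the $3b+1$ nonspecial arcs into a single oriented knot $K_1$, using arcs outside the tangle. There are finitely many endpoint patterns, so this needs only $O(1)$ double crossings. On the added arcs, replace each downward vertical tangency by a curl with an upward one, and choose the crossings to satisfy (ii). Lemma 4 and (2) give

$$c_n(K_1)\ge\Bigl(2-\frac{b(b-1)}{2k^2}\Bigr)N-O(1).\tag{5}$$

Close the special strands with one extra factor $\sigma_1\cdots\sigma_{b-1}$, keeping them above $K_1$. They form the knot
$$K_2=T\bigl(b,\tfrac{bN}2+1\bigr).$$

Since $K_2$ lies above $K_1$, joining them by a band across a face gives $K_1\#K_2$. We give the band a half twist if the orientations require it. The resulting diagram has $2N$ balanced $n$-crossings and $O(1)$ double crossings. By Lemma 2(b),

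$$c_n(K_1\#K_2)\le2N+O(1).\tag{6}$$

It remains to choose $b$. Inequalities (4) and (5) give
$$c_n(K_1)+c_n(K_2)\ge(2+\varepsilon)N-O(1),$$
with $\varepsilon$ as follows.

- If $3\le k\le7$, take $b=2$ and use the first bound in (4). Then
$$\varepsilon=\frac2{k^2+2k}-\frac1{k^2}=\frac{k-2}{k^2(k+2)}>\frac1{128}.$$
- If $k\ge8$, take $b=\lfloor k/8\rfloor+1$ and use the second bound. Then
$$\varepsilon=\frac b{8k}\Bigl(1-\frac{4(b-1)}k\Bigr)\ge\frac1{128}.$$

Since $2/(2+\frac1{128})=\frac{256}{257}<0.997$, comparison with (6) proves the theorem for large $N$. ∎

## 5. The universal upper bound

In this section all implied constants are absolute. We prove the following.

**Proposition 5.** *For every integer $m\ge1$, every knot $K$ has a diagram with $O(c(K)/m+1)$ crossings, each of multiplicity $O(m)$.*

This implies Theorem C. Suppose the multiplicities are at most $Am$. For $n\ge2A$, take $m=\lfloor n/(2A)\rfloor$ and apply Lemma 2(c). For $n<2A$, use $c_n\le c$.

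### Viewing a tangle from the side

Tangles in this section have no closed components. Parametrize the arcs of a tangle by disjoint intervals of positive numbers, and call the parameter $t$. It is carried along by isotopies. A double crossing is *ascending* if the overstrand has the larger value of $t$, and *descending* otherwise. These are its two possible *types*.

The petal algorithm [4, 9] separates the two types by one line, and then looks along that line. We use many lines.

**Lemma 6.** *Let a tangle have an ordinary diagram in a rectangle, with all $b$ of its ends on the top side. Suppose that $r$ disjoint arcs from the left side to the right side cut the rectangle into strips, each containing crossings of only one type. Suppose each of these arcs meets the diagram transversely in at most $h$ points. Then the tangle has a diagram with at most $r+b+1$ crossings, each of multiplicity at most $\max(h,b)$.*

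*Proof.* Straighten the $r$ arcs to horizontal lines. Let $\beta$ be the braid, layered by $t$, that sorts the ends in order of $t$. Add $\beta$ at the top, and then $\beta^{-1}$ above it.

Every permutation of $b$ objects is a product of at most $b$ reversals of intervals. So, by (L), $\beta^{-1}$ can be drawn with at most $b$ crossings, each of multiplicity at most $b$.

Consider the remaining tangle, with $\beta$ as an extra ascending strip. Give each empty strip either type, and merge adjacent strips of equal type. At most $r+1$ lines remain. Use coordinates $(x,z)$ in the rectangle, and let $y$ now denote height towards the viewer.

Choose a smooth function $\varphi(z)$ that is positive on ascending strips, negative on descending strips, and equal to $1$ at the top, with simple zeros at the lines. The lift
$$y=\varphi(z)\,t$$
realizes every crossing correctly.

Project this lift to the $(y,z)$-plane. Since $t$ is injective, two points can have the same image only where $\varphi(z)=0$. At such a level, all strands pass through $y=0$ with distinct slopes $\varphi'(z)t$ and distinct heights $x$. They form one multi-crossing, of multiplicity at most $\max(h,b)$.

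Finally, the ends are sorted, so we may place them on the line $x=y$. Rotate the tangle through a right angle about the $z$-direction, in the sense for which this row of ends never points at the viewer. This displays the new projection and adds no crossings at the ends. ∎

A *cluster* is a disc, with boundary transverse to the diagram, in which all crossings have the same type. An ordinary tangle diagram has *size at most $e$* if its crossings can be covered by disjoint clusters so that at most $e$ arcs remain outside them.

**Lemma 7.** *Consider a diagram of size at most $e$ in a rectangle, with its ends on the top and bottom sides. Some arc from the left side to the right side separates the ascending crossings from the descending ones, and meets the diagram at most $4e$ times.*

*Proof.* Contract the clusters to vertices. Embed a spanning tree of the dual graph, crossing each edge at most once. Within faces, attach one branch to each ascending vertex and one branch to the bottom side.

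Take the frontier of a thin neighbourhood of this tree together with the bottom side. It meets an edge twice where the tree crosses it, and at most once near each end. ∎

**Lemma 8.** *A block in which a flat band of $a$ strands passes over a flat band of $a'$ strands is isotopic to a diagram of size at most $5(a+a')$.*

*Proof.* Sort each band by $t$ before the block, using a braid layered by $t$, and undo that braid after the block. This is an isotopy, because the bands lie at different heights. The four braids are ascending clusters.

In the sorted block, the ascending crossings form a Young diagram, and the descending crossings form its complement in the rectangle. Each of these sets is covered by a cluster that meets every row and column in at most one segment. So each strand passes through clusters at most four times. ∎

### Replacing one piece of a diagram

We use two results on planar graphs.

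- **Lipton–Tarjan [15].** From a planar graph with $s$ vertices, one can delete $O(\sqrt s)$ vertices so that each remaining component has at most $2s/3$ vertices. If $s\ge2$ and all degrees are at most $4$, one can therefore achieve the same bound by deleting $O(\sqrt s)$ edges.
- **Frederickson [10].** For $1\le r\le s$, the edges of a planar graph with $s$ vertices can be divided among $O(s/r)$ regions. Each region has $O(r)$ vertices, of which $O(\sqrt r)$ are shared with other regions.

We mark one point $*$ on an edge of the knot diagram, and regard it as a vertex of degree two.

**Lemma 9.** *Let $D$ be a knot diagram. Let $P$ be a set of $s=O(m^2)$ double crossings that spans a connected subgraph, with $b=O(m)$ edges leaving it. Then $P$ can be replaced by $O(s/m+b)$ crossings of multiplicity $O(m)$, preserving the knot and leaving each component of $D-P$ intact.*

*Proof.* Note that $b\ge1$, since $*\notin P$.

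**Step 1: ordering the crossings.** We order $P$ as $v_1,\dots,v_s$ so that each initial segment is connected and has $O(m)$ edges leaving it.

Choose a starting vertex. Delete $O(\sqrt s)$ edges to split $P$ into components with at most $2s/3$ vertices. List them, beginning with the one containing the starting vertex, so that each later component is adjacent in $D$ to an earlier one. Order each component recursively. Start the first at the chosen vertex, and each later one at a vertex adjacent to an earlier component.

Initial segments are then connected. At each depth of the recursion, an initial segment splits at most one component. So the number of edges leaving it is at most
$$b+O\Bigl(\sum_{j\ge0}\sqrt{(2/3)^js}\Bigr)=O(m).$$

**Step 2: grouping the deletions into stages.** Call a component of $D-\{v_1,\dots,v_i\}$ *small* if it has fewer than $m$ vertices, all in $P$. Let $\mathcal L_i$ be the set of the other components. Then $\mathcal L_0=\{D\}$, and $\mathcal L_s$ consists of the at most $b$ components of $D-P$.

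From $\mathcal L_{i-1}$ to $\mathcal L_i$, at most one member changes. It is replaced by at most four members, and at most $4m$ vertices cease to be covered. Call $i$ a *branching time* if it is replaced by two or more members.

The members that vanish without replacement are disjoint subsets of $P$, each with at least $m$ vertices. So there are at most $s/m$ of them. Since $|\mathcal L_s|\le b$, there are at most $s/m+b$ branching times.

Define $0=i_0<\dots<i_J=s$ as follows. End a stage as soon as a branching time occurs, or at least $m$ further vertices have ceased to be covered, or $i=s$. Then:

- $J=O(s/m+b)$;
- at most $5m$ vertices cease to be covered in each stage;
- each member of $\mathcal L_{i_j}$ contains at most four members of $\mathcal L_{i_{j+1}}$.

For $j\ge1$, each $X\in\mathcal L_{i_j}$ is connected and has connected complement in $D$. Take a regular neighbourhood of $X$, and fill in every complementary disc except the one containing $v_1$. The resulting disc contains exactly the vertices of $X$. Its boundary meets $D$ once in each edge leaving $X$, and nowhere else.

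Call these the *discs of level $j$*. They are disjoint, and they have $O(m)$ strand ends in total, by Step 1. Using thinner neighbourhoods at later levels makes the levels nested. At level $0$, use one disc containing all of $D$, whose complement is a small disc near $v_1$.

The part of the knot outside the discs of level $J$ is a tangle with $b$ ends. Fix a parameter $t$ on it.

**Step 3: unfolding the stages.** We construct inductively a diagram of the same knot that consists of $j$ horizontal slabs, with the discs of level $j$ attached in a row on top. The contents of these discs are unchanged. For $j=0$ there is nothing to do.

Given this diagram, deform each disc $E$ of level $j$ into a box with all its ends on the bottom. It contains at most four discs $E'$ of level $j+1$. Let $e_E$ be the number of edges in the part of $E$ outside these smaller discs. By Step 2,
$$\sum_E e_E=O(m).$$

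Join the discs $E'$ to the top of their box by disjoint arcs, each crossing each edge at most once. Parallel copies of paths in a dual spanning tree will do. Lift each $E'$, with its contents, off the diagram, and pull it along its arc and out through the top. Its strands trail behind it as a flat band, which passes over the edges crossed by the arc.

For each $E'$, the new crossings form one block as in Lemma 8, with $O(e_E)$ strands. Apply that lemma to each block, and put each old crossing in its own cluster. The boxes, with the discs $E'$ now above them, form a new slab of size $O(m)$. This completes the induction.

**Step 4: changing the viewpoint.** The $J$ slabs form a rectangle with $b$ ends, all on top. In each slab, Lemma 7 separates the two types of crossing by an arc that meets the diagram $O(m)$ times. The lines between slabs also meet it $O(m)$ times.

Lemma 6 now redraws the rectangle with $O(J+b)=O(s/m+b)$ crossings of multiplicity $O(m)$. The discs of level $J$, which contain the components of $D-P$, are unchanged. ∎

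*Proof of Proposition 5.* Take a minimal ordinary diagram of $K$, with its marked vertex $*$. Apply Frederickson's theorem with $r=m^2$. If there are fewer than $m^2$ vertices, use a single region.

Partition the crossings into *pieces*. Each shared crossing is a piece by itself. The other pieces are the components left after deleting the shared vertices and $*$. Each piece $P$ is connected and has $O(m^2)$ crossings. Since degrees are at most $4$, the number $b_P$ of edges leaving $P$ satisfies
$$b_P=O(m),\qquad \sum_P b_P=O(c(K)/m+1).$$

Apply Lemma 9 to the pieces one at a time. Each untreated piece lies in a single component of the complement of the piece being treated. So it remains a connected set of double crossings, and the number of edges leaving it does not increase. The final diagram has
$$\sum_P O(|P|/m+b_P)=O(c(K)/m+1)$$
crossings, each of multiplicity $O(m)$. This proves Proposition 5, and with it Theorem C. ∎
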